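\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Radial symmetry and symmetry breaking for the Oseen--Frank energy: the twist--bend scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of splay, twist and bend constants $(k_1,k_2,k_3)$ for which the hedgehog $x/|x|$ minimizes the Oseen--Frank energy, and we locate its boundary up to a squared logarithm. The relevant quantity is the product $k_2k_3$. The hedgehog is the unique minimizer if $k_2k_3\ge6000\,k_1(k_1-k_2)$. It is not a minimizer if $k_3\ge k_1$ and $k_2k_3\log^2(1+k_3/k_1)\le c\,k_1^2$. The second variation does not detect this law, since it is nonnegative as soon as $k_3\ge8\,(k_1-k_2)$. Symmetry follows from an interpolation inequality for unit vector fields with arbitrarily many defects. Symmetry breaking follows from a comparison with a translated hedgehog in the limit of vanishing twist constant.
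\end{abstract}

\section{Introduction and main results}

This paper deals with the symmetry of the simplest point defect of a nematic liquid crystal. Let $B$ be the unit ball of $\R^3$ and let $k_1,k_2,k_3>0$. The Oseen--Frank energy
\[
E[n]:=\int_B\Big(k_1\,(\div n)^2+k_2\,(n\cdot\curl n)^2+k_3\,|n\times\curl n|^2\Big)\,dx
\]
has a minimizer among the maps $n\in H^1(B;\Sp)$ such that $n(x)=x$ on $\partial B$: see \cite{HKL}. We omit the saddle-splay term, which is constant on this class. The only admissible map that commutes with all rotations is the \emph{hedgehog}
\[
h(x):=\frac x{|x|}\,,\qquad E[h]=16\,\pi\,k_1\,.
\]
It is a critical point for all values of the constants. We say that \emph{symmetry breaking} occurs if it is not a minimizer.

For equal constants, $h$ is the unique minimizer, by a theorem of Brezis, Coron and Lieb \cite{BCL}. For unequal constants the following is known.

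\begin{theorem}\label{Thm:Known}
\begin{enumerate}
\item[(i)] {\rm\cite{Lin,Helein,Ou}} If $k_2\ge k_1$, then $h$ is the unique minimizer.
\item[(ii)] {\rm\cite{BL}} There is a $\delta_0\in(0,1/8]$ such that the same holds if $k_1\le k_2+\delta_0\min\{k_2,k_3\}$.
\end{enumerate}
\end{theorem}

Part (ii), due to Bousquet and Lamy, is the closest earlier result. It rests on a stability estimate for $h$ as a harmonic map, and it requires $k_2\ge\frac89\,k_1$ however large $k_3$ is. In the opposite direction, symmetry breaking has been obtained by linearization.

\begin{proposition}\label{Prop:Helein}{\rm\cite{Helein,CT,KO}}
The second variation of $E$ at $h$ is nonnegative if and only if
\begin{equation}\label{Helein}
k_3\ge8\,(k_1-k_2)\,.
\end{equation}
In particular, symmetry breaking occurs if \eqref{Helein} fails.
\end{proposition}

The problem of deciding for which constants $h$ is a minimizer goes back to these works, and is recalled by Ball in \cite[Section~6.1.1]{Ball}. Our goal is to find the size of the critical bend constant over the whole range $0<k_2<k_1$. We start with a symmetry result.

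\begin{theorem}\label{Thm:Symmetry}
If $k_2\,k_3\ge6000\,k_1\,(k_1-k_2)$, then $h$ is the unique minimizer of $E$.
\end{theorem}

This contains Theorem~\ref{Thm:Known}~(ii), with an explicit $\delta_0$. It comes from an interpolation inequality, which bounds the splay that can be saved by twisting and bending. No assumption is made on the number or on the position of the defects.

\begin{theorem}\label{Thm:Interpolation}
For any admissible $n$, with all norms taken in $L^2(B)$,
\[
16\,\pi-\|\div n\|^2\le150\,\|n\times\curl n\|\,\|n\cdot\curl n\|+400\,\|n\times\curl n\|^2\,.
\]
\end{theorem}

The condition of Theorem~\ref{Thm:Symmetry} degenerates as $k_2\to0$, while \eqref{Helein} does not. Our next result shows that this degeneracy is real, and that its rate is the right one.

\begin{theorem}\label{Thm:Breaking}
There is a numerical constant $c>0$ such that symmetry breaking occurs if
\[
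k_3\ge k_1\qquad\text{and}\qquad k_2\,k_3\,\log^2\Big(1+\frac{k_3}{k_1}\Big)\le c\,k_1^2\,.
\]
\end{theorem}

So a linearly stable hedgehog need not be a minimizer, even when $k_3/k_1$ is arbitrarily large. The two results combine into a description of the phase diagram in terms of
\[
\kappa:=k_2/k_1\,,\qquad k:=k_3/k_1\,.
\]

\begin{theorem}\label{Thm:Main}
There is a continuous, convex, nonincreasing function $K:(0,\infty)\to[0,\infty)$, which vanishes on $[1,\infty)$, with the following properties.
\begin{enumerate}
\item[(i)] If $k\ge K(\kappa)$, then $h$ is a minimizer. It is the only one if $k>K(\kappa)$.
\item[(ii)] If $k<K(\kappa)$, then symmetry breaking occurs.
\item[(iii)] For some numerical constant $c>0$ and all $\kappa\in(0,1)$,
\[
\frac c{\log^2(2/\kappa)}\,\frac{1-\kappa}\kappa\le K(\kappa)\le6000\,\frac{1-\kappa}\kappa\,.
\]
\end{enumerate}
In particular, $K(\kappa)=\kappa^{-1+o(1)}$ as $\kappa\to0_+$.
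\end{theorem}

We do not compute $K$ exactly, and we do not know whether the logarithm is needed.

The form of Theorem~\ref{Thm:Main} and the aim of looking beyond linear instability are taken from the work of Dolbeault, Esteban, Tarantello and Tertikas \cite{DETT} on the Caffarelli--Kohn--Nirenberg inequalities. They separate symmetry from symmetry breaking by a continuous threshold, and then show that this threshold differs from the linear one. Their idea is to compare the radial solution with a distant competitor: the solution of an explicit limit problem, translated away from the origin. Our construction has a loose resemblance to theirs: the limit problem is $k_2=0$, in which two director fields can be interleaved in thin sheets, and the competitor is a translated hedgehog.

The symmetry proof uses the fibres of $n$ and the coarea formula, as in \cite{ABL}, together with the null Lagrangian of \cite{Lin}. Its new ingredients are an exact identity for the splay and a pairing of the fibres of opposite directions.

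Section~\ref{Sec:Prelim} collects preliminaries. Theorems~\ref{Thm:Symmetry} and~\ref{Thm:Interpolation} are proved in Section~\ref{Sec:Symmetry}, where $K$ is also constructed. Theorem~\ref{Thm:Breaking} and the lower bound on $K$ are proved in Section~\ref{Sec:Breaking}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{A reformulation on the whole space}

For a unit vector field $n$, the splay, the twist and the bend are
\[
\sigma:=\div n\,,\qquad\tau:=n\cdot\curl n\,,\qquad\beta:=(n\cdot\nabla)\,n=-\,n\times\curl n\,.
\]
At a given point, take a direct orthonormal basis $(e_1,e_2,n)$. Let $P$ be the $2\times2$ matrix with entries $P_{ab}=e_a\cdot\partial_{e_b}n$, and let $j:=\det P$. Then $\sigma=P_{11}+P_{22}$, $\tau=P_{21}-P_{12}$, $|\nabla n|^2=|P|^2+|\beta|^2$ and
\begin{equation}\label{Null}
2\,j=\sigma^2-\operatorname{tr}\big((\nabla n)^2\big)=\div(\sigma\,n-\beta)\,.
\end{equation}
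The \emph{shear} $S:=(P_{11}-P_{22})^2+(P_{12}+P_{21})^2$ satisfies
\begin{equation}\label{Shear}
S=\sigma^2+\tau^2-4\,j\,,\qquad|P|^2=S+2\,j\,,\qquad j\ge-S/4\,.
\end{equation}

Let $\cX$ be the set of the maps $n\in H^1_{\rm loc}(\R^3;\Sp)$ which coincide with $h$ outside some ball $B_R$. Admissible maps are extended by $h$. For $n\in\cX$ we set
\[
\sJ:=\int_{B_R}\sigma^2\,dx-16\,\pi R\,,\quad\sT:=\int_{\R^3}\tau^2\,dx\,,\quad\sB:=\int_{\R^3}|\beta|^2\,dx\,,\quad\sS:=\int_{\R^3}S\,dx\,.
\]
These quantities do not depend on $R$, and they are homogeneous of degree one under dilations. Hence $h$ is a minimizer if and only if
\[
\cE[n]:=\sJ+\kappa\,\sT+k\,\sB\ge0\qquad\forall\,n\in\cX\,.
\]
By \eqref{Null} we have $\int_{B_R}j\,dx=4\pi R$, so that
\begin{equation}\label{Lin}
\sJ=\sS-\sT\,.
\end{equation}
An integration by parts gives $\int_{B_R}\sigma/|x|\,dx=4\pi R+\int_{B_R}n\cdot h/|x|^2\,dx$, and therefore
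\begin{equation}\label{Excess}
\cE[n]=\int_{\R^3}\left[\Big(\sigma-\frac2{|x|}\Big)^2-\frac{4\,(1-n\cdot h)}{|x|^2}+\kappa\,\tau^2+k\,|\beta|^2\right]dx\,.
\end{equation}

\subsection{Linear instability of the hedgehog}

Let us recall where \eqref{Helein} comes from. If each sphere $\{|x|=r\}$ is rotated about a fixed axis by a small angle $\psi(r)$, the quadratic part of \eqref{Excess} is
\[
\frac{8\pi}3\int_0^\infty\Big(k\,\big|(r\,\psi)'\big|^2-2\,(1-\kappa)\,\psi^2\Big)\,dr\,.
\]
By Hardy's inequality, it takes negative values exactly when $k<8\,(1-\kappa)$. In this mechanism the integral curves of $n$ are bent, so it is ruled out for $k\ge8$. The competitor of Section~\ref{Sec:Breaking} keeps almost all of these curves nearly straight.

\subsection{Fibres}

We call $n\in\cX$ \emph{regular} if it is smooth outside a finite set $\{a_i\}$ and $|\nabla n(x)|\le C/\min_i|x-a_i|$. By the density theorem of Bethuel and Zheng \cite{BZ}, every $n\in\cX$ is a strong $H^1_{\rm loc}$ limit of regular maps which coincide with $h$ outside a fixed ball.

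Let $n$ be regular, and let $d_i$ be its degree at $a_i$, so that $\sum_id_i=1$. As in \cite{BCL}, consider
\[
D:=\big(n\cdot\partial_2n\times\partial_3n\,,\;n\cdot\partial_3n\times\partial_1n\,,\;n\cdot\partial_1n\times\partial_2n\big)\,.
\]
Its components in the basis $(e_1,e_2,n)$ are $(P_{12}\beta_2-P_{22}\beta_1,\,P_{21}\beta_1-P_{11}\beta_2,\,j)$. Hence
\begin{equation}\label{Dperp}
D=j\,n+D_\perp\,,\qquad D_\perp\cdot n=0\,,\qquad|D_\perp|\le|\beta|\,|P|\,.
\end{equation}
For $e\in\Sp$, let $\Gamma_e:=n^{-1}(e)$. The coarea formula reads
\begin{equation}\label{Coarea}
\int_{\R^3}\Phi(x,n(x))\,|D|\,dx=\int_{\Sp}\int_{\Gamma_e}\Phi(x,e)\,d\mathcal H^1\,de\,.
\end{equation}
For a.e.\ $e$, the fibre $\Gamma_e$ is a smooth one-dimensional manifold, oriented by $t:=D/|D|$. It has finite length in bounded sets, and it coincides with the ray $\R_+e$ outside a ball.

Let $O$ be a ball or a half-space such that $\Gamma_e\cap O$ is bounded. Assume that $\partial O$ avoids the points $a_i$ and is transversal to $\Gamma_e$. Then, for any locally Lipschitz function $\zeta$,
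\begin{equation}\label{Stokes}
\int_{\Gamma_e\cap O}\partial_t\zeta\,d\mathcal H^1=\sum_{x\in\Gamma_e\cap\partial O}\pm\,\zeta(x)-\sum_{a_i\in O}d_i\,\zeta(a_i)\,,
\end{equation}
with the sign $+$ where $\Gamma_e$ leaves $O$. If $\zeta$ is constant near each $a_i$, this holds because $\Gamma_e$ crosses a small sphere around $a_i$ algebraically $d_i$ times. The general case follows by approximation, since the length is finite.

\section{Radial symmetry}\label{Sec:Symmetry}

Until Section~\ref{Sec:Proofs}, $n$ is a regular map. We define the barycentre of the defects and their signed spread by
\[
y:=\sum_id_i\,a_i\,,\qquad\sA:=\sum_id_i\,|a_i-y|\,.
\]
Throughout this section, $r:=|x-y|$ and $\nu:=(x-y)/r$. We denote by $\theta\in[0,\pi]$ the angle between $n$ and $\nu$, and by $\pi_e$ the orthogonal projection onto $e^\perp$.

\subsection{An identity for the splay}

\begin{lemma}\label{Lem:Splay}
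We have $\displaystyle\sJ\ge-\,2\,\pi^3\sA-4\int_{\R^3}\theta\,|D_\perp|\,dx$.
\end{lemma}

\begin{proof}
Using \eqref{Null} and $\cos\theta/r=n\cdot(x-y)/r^2$, we compute
\begin{align*}
\div\big((\sigma\,n-\beta)\log r\big)&=2\,j\log r+\frac{\sigma\cos\theta}r-\frac{\beta\cdot\nu}r\,,\\
\div\Big(\frac{\cos\theta}r\,n\Big)&=\frac{\sigma\cos\theta}r+\frac{1-2\cos^2\theta}{r^2}+\frac{\beta\cdot\nu}r\,.
\end{align*}
If $Y$ denotes the sum of these two vector fields, then
\[
\sigma^2=\Big(\sigma-\frac{2\cos\theta}r\Big)^2+2\div Y-4\,j\log r-\frac2{r^2}\,.
\]
We integrate over $B_R(y)$, with $R\to\infty$. The points $a_i$ and $y$ give no boundary term. On $\partial B_R(y)$ we have $\beta=0$, $\sigma=2/|x|$ and $\theta=O(1/R)$, and Newton's theorem gives $\int_{\partial B_R(y)}|x|^{-1}=4\pi R$. So the flux of $Y$ is $8\pi R\log R+4\pi R+o(1)$. Moreover $\int_{B_R(y)}\sigma^2\,dx=\sJ+16\pi R+o(1)$. Hence
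\begin{equation}\label{Identity}
\sJ=\int_{B_R(y)}\Big(\sigma-\frac{2\cos\theta}r\Big)^2dx-4\left[\int_{B_R(y)}j\log r\,dx-4\pi R\,(\log R-1)\right]+o(1)\,.
\end{equation}

We evaluate the bracket along the fibres. For $e\in\Sp$, write
\[
z:=e\cdot(x-y)+i\,|\pi_e(x-y)|=r\exp(i\,\vartheta)\,,\qquad\vartheta\in[0,\pi]\,,
\]
so that $\vartheta=\theta$ on $\Gamma_e$. Let
\[
\zeta_e(x):=\operatorname{Re}\,(z\log z-z)=r\cos\vartheta\,(\log r-1)-r\,\vartheta\sin\vartheta\,.
\]
The derivative of $\zeta_e$ in the direction $e$ is $\log r$, and its gradient in the orthogonal directions has norm $\vartheta$. Thus, a.e.\ on $\Gamma_e$,
\[
\big|\partial_t\zeta_e-(t\cdot e)\log r\big|\le\theta\,|t\times e|\,.
\]
At the only point of $\Gamma_e\cap\partial B_R(y)$ we have $\zeta_e=R\,(\log R-1)+o(1)$, uniformly in $e$. Moreover
\[
\int_{\Sp}\zeta_e(x)\,de=-\,2\pi\,r\int_0^\pi\vartheta\sin^2\vartheta\,d\vartheta=-\,\frac{\pi^3}2\,r\,.
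\]
We apply \eqref{Stokes} to $\zeta_e$, integrate in $e$ and use \eqref{Coarea}. The logarithm at $y$ is handled by replacing $\log r$ with $\log\max\{r,\eta\}$ and letting $\eta\to0$, which is allowed because $|D|\log r$ is locally integrable. We obtain
\[
\int_{B_R(y)}j\log r\,dx\le4\pi R\,(\log R-1)+\frac{\pi^3}2\,\sA+\int_{\R^3}\theta\,|D_\perp|\,dx+o(1)\,.
\]
Inserting this in \eqref{Identity} proves the lemma.
\end{proof}

\subsection{A priori estimates}

We first show that the defects cannot spread unless the field bends. This is the step which uses that the degrees are integers.

\begin{lemma}\label{Lem:Spread}
We have $\sA\le2\sqrt{\sB\,\sS}+2\,\sB$.
\end{lemma}

\begin{proof}
\emph{Step 1: counting crossings.} Fix $e$ such that both $\Gamma_e$ and $\Gamma_{-e}$ are as in Section~\ref{Sec:Prelim}. For a.e.\ $s\in\R$, the plane $\{x\cdot e=s\}$ meets $\Gamma_{\pm e}$ transversally, at a finite number $N_\pm(s)$ of points. Let
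\[
m(s):=\sum_{a_i\cdot e<s}d_i\,.
\]
We use \eqref{Stokes} with $\zeta=1$. It shows that $\Gamma_e$ crosses the plane algebraically $m(s)$ times in the direction $e$, and that $\Gamma_{-e}$ crosses it algebraically $1-m(s)$ times in the direction $-e$. Hence
\[
X(s):=N_+(s)+N_-(s)-1=\big(N_+-m\big)+\big(N_--(1-m)\big)
\]
is the sum of two nonnegative even integers. Each of them is twice the number of backward crossings of one of the two fibres. By the area formula,
\[
Z(e):=\int_\R X(s)\,ds=2\int_{\Gamma_e}(t\cdot e)_-\,d\mathcal H^1+2\int_{\Gamma_{-e}}(-\,t\cdot e)_-\,d\mathcal H^1\,.
\]
From \eqref{Coarea} and \eqref{Shear} we deduce that
\begin{equation}\label{Z}
\int_{\Sp}Z(e)\,de=4\int_{\R^3}j_-\,dx\le\sS\,.
\end{equation}
Define
\[
\Omega:=\big\{x\,:\,(x-y)\cdot n(x)\le Z(n(x))\big\}\,,\qquad v(e):=\int_{\Gamma_e\cap\Omega}|t\times e|\,d\mathcal H^1\,.
\]

\emph{Step 2: pairing opposite fibres.} The set $\{X\ne0\}$ has measure at most $Z(e)/2$. So for any $\eta>0$ there is a transversal level
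\[
s\in\big(y\cdot e\,,\;y\cdot e+Z(e)+\eta\big)\qquad\text{with}\qquad X(s)=0\,.
\]
The corresponding plane meets $\Gamma_e\cup\Gamma_{-e}$ at a single point $x_e$, and this crossing is a forward one.

Let $\zeta$ be a $1$-Lipschitz function which is constant in the direction $e$, so that $|\partial_t\zeta|\le|t\times e|$. We apply \eqref{Stokes} to $\Gamma_e$ in $\{x\cdot e<s\}$ and to $\Gamma_{-e}$ in $\{x\cdot e>s\}$. Adding the two identities, we get
\[
\Big|\sum_id_i\,\zeta(a_i)-\zeta(x_e)\Big|\le V:=\int_{\Gamma_e\cap\{x\cdot e<s\}}|t\times e|\,d\mathcal H^1+\int_{\Gamma_{-e}\cap\{x\cdot e>s\}}|t\times e|\,d\mathcal H^1\,.
\]
Linear functions $\zeta$ give $|\pi_e(x_e-y)|\le V$. The choice $\zeta(x)=|\pi_e(x-y)|$ then gives
\[
\sum_id_i\,|\pi_e(a_i-y)|\le2\,V\,.
\]
By the choice of $s$, we have $\limsup_{\eta\to0}V\le v(e)+v(-e)$. We integrate in $e$ and use $\int_{\Sp}|\pi_ex|\,de=\pi^2|x|$. With \eqref{Coarea} and \eqref{Dperp}, this yields
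\begin{equation}\label{A1}
\pi^2\sA\le4\int_\Omega|D_\perp|\,dx\le4\sqrt\sB\,\Big(\int_\Omega|P|^2\,dx\Big)^{1/2}.
\end{equation}

\emph{Step 3: the energy in $\Omega$.} We use $N_+\le m+X$ for $s<y\cdot e$, and $N_+\le1+X$ for $s>y\cdot e$. This gives
\[
\int_{\Gamma_e\cap\Omega}|t\cdot e|\,d\mathcal H^1=\int_{-\infty}^{y\cdot e+Z(e)}N_+(s)\,ds\le\sum_id_i\,\big((y-a_i)\cdot e\big)_++2\,Z(e)\,.
\]
Since $\int_{\Sp}(x\cdot e)_+\,de=\pi\,|x|$, it follows from \eqref{Z} that $\int_\Omega|j|\,dx\le\pi\,\sA+2\,\sS$. By \eqref{Shear},
\[
\int_\Omega|P|^2\,dx\le5\,\sS+2\pi\,\sA\,.
\]
We may assume that $\sA>0$. Then \eqref{A1} implies
\[
\pi^2\sA\le4\sqrt{5\,\sB\,\sS}+4\sqrt{2\pi\,\sB\,\sA}\le4\sqrt{5\,\sB\,\sS}+\frac{\pi^2}2\,\sA+\frac{16}\pi\,\sB\,.
\]
Both $8\sqrt5/\pi^2$ and $32/\pi^3$ are less than $2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lem:U}
The quantity $\sU:=\int_{\R^3}(1-\cos\theta)\,|P|^2\,dx$ satisfies $\sqrt\sU\le2\sqrt\sS+26\sqrt\sB$.
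\end{lemma}

\begin{proof}
Since $\theta=O(1/r)$ at infinity, $\sU$ is finite. The function $\zeta(x)=r-e\cdot(x-y)$ has gradient $\nu-e$ and tends to $0$ along the ray $\R_+e$. By \eqref{Stokes} and \eqref{Coarea} we get $\int(\nu-n)\cdot D\,dx=-\,4\pi\,\sA$, that is,
\[
\int_{\R^3}(1-\cos\theta)\,j\,dx=4\pi\,\sA+\int_{\R^3}\nu\cdot D_\perp\,dx\,.
\]
We have $|\nu\cdot D_\perp|\le\sin\theta\,|\beta|\,|P|$ and $\sin^2\theta\le2\,(1-\cos\theta)$. With \eqref{Shear}, this gives
\[
\sU\le2\,\sS+8\pi\,\sA+2\sqrt{2\,\sB\,\sU}\le2\,\sS+8\pi\,\sA+\tfrac12\,\sU+4\,\sB\,.
\]
By Lemma~\ref{Lem:Spread}, $\sU\le4\,\sS+101\sqrt{\sB\,\sS}+109\,\sB\le\big(2\sqrt\sS+26\sqrt\sB\big)^2$.
\end{proof}

\subsection{The proofs of Theorems~\ref{Thm:Symmetry} and~\ref{Thm:Interpolation}}\label{Sec:Proofs}

Since $\theta\le\pi\sqrt{(1-\cos\theta)/2}$, we deduce from \eqref{Dperp} that $4\int\theta\,|D_\perp|\,dx\le9\sqrt{\sB\,\sU}$. Since $4\,\pi^3<125$, Lemmas~\ref{Lem:Splay}, \ref{Lem:Spread} and~\ref{Lem:U} give
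\begin{equation}\label{Key}
\sJ\ge-\,150\sqrt{\sB\,\sS}-400\,\sB\,.
\end{equation}
By density, \eqref{Key} holds for all $n\in\cX$. If $\sJ<0$, then $\sS<\sT$ by \eqref{Lin}. This proves Theorem~\ref{Thm:Interpolation}.

Next we observe that
\begin{equation}\label{Rigid}
\cE[n]=0\quad\text{and}\quad\sB=0\qquad\Longrightarrow\qquad n=h\,.
\end{equation}
Indeed, $\sJ\ge0$ by \eqref{Key}, so that $\sJ=\sT=0$, and $\sS=0$ by \eqref{Lin}. For an admissible map, \eqref{Shear} then gives $\int_B|\nabla n|^2\,dx=8\pi=\int_B|\nabla h|^2\,dx$. Since $h$ is the unique minimizer of the Dirichlet integral with its boundary values \cite{BCL}, we get $n=h$.

If $\kappa\ge1$, then $\cE[n]=\sS+(\kappa-1)\,\sT+k\,\sB\ge k\,\sB$. If $\kappa<1$, then \eqref{Lin}, \eqref{Key} and Young's inequality give
\[
\cE[n]=\kappa\,\sS+(1-\kappa)\,\sJ+k\,\sB\ge\Big(k-400\,(1-\kappa)-75^2\,\frac{(1-\kappa)^2}\kappa\Big)\,\sB\ge\Big(k-5625\,\frac{1-\kappa}\kappa\Big)\,\sB\,.
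\]
Together with \eqref{Rigid}, this proves Theorem~\ref{Thm:Symmetry}.\qed

\subsection{The threshold}\label{Sec:Threshold}

For each $n$, the energy $\cE[n]$ is affine and nondecreasing in $\kappa$ and in $k$. So the set of the $(\kappa,k)\in(0,\infty)^2$ for which $h$ is a minimizer is convex, relatively closed, and stable under an increase of either parameter. Let
\[
K(\kappa):=\inf\,\{k>0\,:\,h\text{ is a minimizer}\}\,.
\]
By Theorem~\ref{Thm:Symmetry}, $K(\kappa)\le6000\,(1-\kappa)_+/\kappa$. The function $K$ is finite, nonincreasing and convex on $(0,\infty)$, hence continuous.

If $k>k'>K(\kappa)$, minimality for $k'$ gives $\cE[n]\ge(k-k')\,\sB$, and uniqueness follows from \eqref{Rigid}. This proves Theorem~\ref{Thm:Main}, except for the lower bound in (iii).

\section{New symmetry breaking results}\label{Sec:Breaking}

We now write $r=|x|$ and use cylindrical coordinates $(\varrho,\varphi,z)$. A point of the meridian half-plane is denoted by $x'=(\varrho,z)$, and $\nabla'$, $\div'$ act on this variable.

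It is enough to construct a unit field $n$, equal to $h$ near the origin and locally Lipschitz elsewhere, such that
\begin{equation}\label{Decay}
|n-h|=O(r^{-1})\,,\qquad|\nabla(n-h)|=O(r^{-2})\qquad\text{as }r\to\infty\,,
\end{equation}
and for which the integral \eqref{Excess} is negative. Indeed, let $\chi$ be a smooth cut-off function equal to $1$ on $B$. For large $R$, the normalization of $h+\chi(x/R)\,(n-h)$ belongs to $\cX$. Since $\div h=2/r$ and $\curl h=0$, its integrand in \eqref{Excess} is $O(r^{-4})$ at infinity, uniformly in $R$. So its energy converges to that of $n$.

\subsection{The limit problem: a translated hedgehog}

Let $p:=(1,-2)$. We use polar coordinates centred at $p$, namely $x'=p+s\,e_\gamma$ with $e_\gamma=(\cos\gamma,\sin\gamma)$. For $\mu\in[0,1]$, set
\[
m_\mu(x'):=\frac{x'-\mu\,p}{|x'-\mu\,p|}\,,\qquad\text{so that}\qquad(m_\mu\cdot\nabla')\,m_\mu=0\,.
\]
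Thus $m_0$ is the hedgehog, and $m_1=e_\gamma$ is its translate by $p$ in the half-plane.

We fix once and for all a nonzero $g\in C_c^\infty(\pi/4,\pi/3)$ and two smooth functions $\chi_1,\chi_2$ with values in $[0,1]$. We require that $\chi_1(s)=0$ for $s\le1/4$ and $\chi_1(s)=1$ for $s\ge1/2$, and that $\chi_2$ is supported in $(0,2\pi/5)$ and equals $1$ on $[\pi/4,\pi/3]$. Define
\[
M:=\chi_1(s)\,\chi_2(\gamma)\,,\qquad q:=\frac{g(\gamma)^2\,(s-\frac12)_+^2}{\varrho\,s}\,,\qquad\mathcal K:=\operatorname{supp}M\,.
\]
Notice that $M=1$ on the support of $q$.

On $\mathcal K$ we have $\varrho-1\ge s\cos(2\pi/5)$. So $\varrho$, $s$ and $|x'-\mu p|$ are all comparable to $r\ge1$ there. Consequently, a.e.\ on $\mathcal K$ and for $G=M$ or $G=q$,
\begin{equation}\label{Symbols}
\begin{gathered}
r\,|m_\mu-m_0|+r\,|\partial_\mu m_\mu|+r^2\,|\nabla'(m_\mu-m_0)|\le C\,,\\
|G|+r\,|\nabla'G|+r^2\,|(\nabla')^2G|+r^2\,|\partial_sG|+r^3\,|\nabla'\partial_sG|\le C\,.
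\end{gathered}
\end{equation}
Here and below, $C$ denotes numerical constants. We shall repeatedly use that $\int_{\mathcal K}r^{-4}\varrho\,dx'<\infty$.

Suppose that twist costs nothing, and that $m_1$ replaces the hedgehog on a small volume fraction proportional to $q$. The first-order change of \eqref{Excess} is then proportional to the following integral.

\begin{lemma}\label{Lem:Gain}
We have
\[
Q:=\int_{\{q>0\}}\left[\Big(\frac{\div'(\varrho\,q\,m_1)}{\varrho\,q}-\frac2r\Big)^2-\frac{4\,(1-m_1\cdot m_0)}{r^2}\right]q\,\varrho\,dx'<0\,.
\]
\end{lemma}

\begin{proof}
Let $\Psi:=g(\gamma)\,(s-\frac12)_+$. Then $q\,\varrho\,dx'=\Psi^2\,ds\,d\gamma$, the first quotient equals $2\,\partial_s\Psi/\Psi$, and $m_1\cdot m_0=\partial_sr$. The integrand with respect to $ds\,d\gamma$ is therefore
\[
4\,\Big(\partial_s\Psi-\frac\Psi r\Big)^2-\frac{4\,(1-\partial_sr)}{r^2}\,\Psi^2=4\,(\partial_s\Psi)^2-4\,\partial_s\Big(\frac{\Psi^2}r\Big)\,.
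\]
Its integral from $1/2$ to $s$ is $4\,g^2\,(s-\frac12)\,(r-s+\frac12)/r$. Since $r-s\to p\cdot e_\gamma$ as $s\to\infty$, we find
\[
Q=4\int g(\gamma)^2\,\Big(\frac12+\cos\gamma-2\sin\gamma\Big)\,d\gamma\,.
\]
On $[\pi/4,\pi/3]$ we have $\cos\gamma-2\sin\gamma\le-1/\sqrt2$, so that $Q<0$.
\end{proof}

\subsection{The test function}

We interleave $m_0$ and $m_1$ in $N$ periods around the vertical axis. Fine twisted stripes are known to relieve splay in another geometry when $k_2$ is small: see \cite{LM}. The difficulty here is that $k$ is large. For this reason, the walls between $m_0$ and $m_1$ are themselves made of the bend-free fields $m_\mu$.

Let $\delta,\varepsilon>0$ be small, and let $\ell\in(0,1]$ and $N\in\mathbb N^*$. We label the sheets by $\lambda\in[0,3]$. The sheet $\lambda$ carries the planar field
\[
m(x',\lambda):=m_\mu(x')\qquad\text{with}\qquad\mu=\min\{(\lambda-1)_+\,,\,M(x')\}\,,
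\]
and it has the density
\[
f(x',\lambda):=\begin{cases}
1-2\,\varepsilon\,\ell-\frac12\,\varepsilon\,M^2-\delta\,q&\text{if }0<\lambda<1\quad\text{(background)},\\[2pt]
\varepsilon\,\big(\ell+(M-\lambda+1)_+\big)&\text{if }1<\lambda<2\quad\text{(wall)},\\[2pt]
\varepsilon\,\ell+\delta\,q&\text{if }2<\lambda<3\quad\text{(core)}.
\end{cases}
\]
We take $\delta$ and $\varepsilon$ so small that $f\ge1/2$ in the background. The function $F(x',\lambda):=\int_0^\lambda f\,d\lambda'$ increases from $0$ to $1$. Hence the relation
\[
\varphi=\frac\pi N\,F(x',\lambda)
\]
defines locally bi-Lipschitz coordinates $(x',\lambda)$ in the wedge $0\le\varphi\le\pi/N$. From now on, $\nabla'$ is taken at fixed $\lambda$. In the wedge we set
\[
w:=\frac\pi N\,\varrho\;m\cdot\nabla'F\,,\qquad v:=m+w\,e_\varphi\,,\qquad n:=\frac v{|v|}\,.
\]
The component $w$ makes $v$ tangent to the sheets.

On both faces of the wedge $F$ is constant, so that $w=0$. We can therefore extend $n$ to a continuous field on $\R^3\setminus\{0\}$ by successive reflections. If $x'\notin\mathcal K$, then $m=m_0$ and $w=0$. In particular, $n=h$ near the axis. The $2N$ wedges carry the same energy, and their total volume element is
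\[
2\pi\,\varrho\,f\,dx'\,d\lambda\,.
\]

For $G=M$ or $G=q$, we have $m\cdot\nabla'G=\partial_sG+(m-m_1)\cdot\nabla'G$. By \eqref{Symbols}, this is bounded by $C\,r^{-2}$, and its gradient is bounded by $C\,r^{-3}$. Moreover, $F$ is a function of $(\lambda,M,q)$ whose derivatives in $M$ and $q$ are bounded and Lipschitz, uniformly in the parameters. It follows that
\begin{equation}\label{w}
|m\cdot\nabla'f|\le\frac{C\,(\varepsilon+\delta)}{r^2}\,,\qquad|w|+r\,|\nabla'w|\le\frac C{N\,r}\,,\qquad|\partial_\lambda w|\le\frac CN\,\big(|\partial_\lambda m|+r\,|m\cdot\nabla'f|\big)\,.
\end{equation}
In the wall we have, more precisely, $|m\cdot\nabla'f|\le C\,\varepsilon\,r^{-2}\,\mathbf 1_{\{\lambda<1+M\}}$. Finally, $|\partial_\lambda m|\le C\,r^{-1}\,\mathbf 1_{\{1<\lambda<1+M\}}$, and
\begin{equation}\label{Log}
\int_1^{1+M}\frac{d\lambda}f\le\frac L\varepsilon\qquad\text{with}\qquad L:=\log\Big(1+\frac1\ell\Big)\,.
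\end{equation}

\subsection{Energy estimates}

\emph{Splay.} The gradient in $x'$ at fixed $\varphi$ is $\nabla'-f^{-1}\,\nabla'F\,\partial_\lambda$, and $\partial_\varphi=\frac N{\pi f}\,\partial_\lambda$. The two terms of $\div v$ which contain $\partial_\lambda m$ cancel each other, and we find
\[
\xi:=\div v-\frac2r=\frac{m\cdot\nabla'f}f+b\,,\qquad b:=\frac{\div'\big(\varrho\,(m-m_0)\big)}\varrho\,,\qquad|b|\le\frac C{r^2}\,.
\]
Since $|v|^2=1+w^2$, we have $\sigma=|v|^{-1}\div v-|v|^{-3}\,w\;m\cdot\nabla'w$. By \eqref{w},
\[
\Big|\sigma-\frac2r-\frac\xi{|v|}\Big|\le\frac C{N^2r^3}\,,\qquad|n\cdot h-m\cdot m_0|\le\frac C{N^2r^2}\,,\qquad f\,|\xi|\le\frac C{r^2}\,.
\]
So the first two terms of \eqref{Excess} contribute at most $2\pi\int_{\mathcal K}\int_0^3I\,\varrho\,d\lambda\,dx'+C\,N^{-2}$, where
\[
I:=\frac{(m\cdot\nabla'f)^2}f+2\,b\;m\cdot\nabla'f+f\,\Big(b^2-\frac{4\,(1-m\cdot m_0)}{r^2}\Big)\,.
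\]
We consider the three zones in turn.
\begin{itemize}
\item In the background, $m=m_0$ and $b=0$. Hence $I\le C\,(\varepsilon+\delta)^2\,r^{-4}$.
\item In the wall, \eqref{Log} gives $\int_1^2I\,d\lambda\le C\,\varepsilon\,L\,r^{-4}$.
\item In the core, $m=m_1$ wherever $q>0$. There $(m\cdot\nabla'f)^2/f\le\delta\,(\partial_sq)^2/q$, while $\nabla'f=0$ wherever $q=0$. Hence $\int_{\mathcal K}I\,\varrho\,dx'\le\delta\,Q+C\,\varepsilon$.
\end{itemize}
Altogether, the first two terms of \eqref{Excess} contribute at most
\begin{equation}\label{SplayBound}
2\pi\,\delta\,Q+C\,\big(\delta^2+\varepsilon\,L+N^{-2}\big)\,.
\end{equation}

\emph{Bend.} Since $v$ is tangent to the sheets,
\[
(v\cdot\nabla)\,v=(m\cdot\nabla')\,m+(m\cdot\nabla'w)\,e_\varphi+\frac w\varrho\,\big((m\cdot e_\varrho)\,e_\varphi-w\,e_\varrho\big)\,.
\]
By \eqref{w}, the terms which contain $w$ are bounded by $C\,N^{-1}r^{-2}$. The first term vanishes if $\lambda<1+M$, because $\mu$ is then locally independent of $x'$. If $\lambda>1+M$, it equals $(m\cdot\nabla'M)\,\partial_\mu m_\mu$, which is bounded by $C\,r^{-3}$ and vanishes where $M=1$. Where $\lambda>1+M$ and $M<1$, we have $q=0$, and so $f=\varepsilon\,\ell$. Since $|\beta|\le|(v\cdot\nabla)\,v|$, we get
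\begin{equation}\label{BendBound}
\int_{\R^3}|\beta|^2\,dx\le C\,\big(N^{-2}+\varepsilon\,\ell\big)\,.
\end{equation}

\emph{Twist.} Consider the components of $n-h$ in the cylindrical frame. They are bounded by $C\,r^{-1}$, their gradients at fixed $\lambda$ by $C\,r^{-2}$, and their derivatives in $\lambda$ by $C\,(|\partial_\lambda m|+|\partial_\lambda w|)$. As a function on $\R^3$, the label satisfies $|\nabla\lambda|\le C\,N/(r\,f)$. By \eqref{w},
\[
|\nabla(n-h)|\le\frac C{r^2}+\frac{C\,N}{r^2f}\,\mathbf 1_{\{1<\lambda<1+M\}}+C\,\frac{|m\cdot\nabla'f|}f\,.
\]
Since $f\ge\varepsilon\,\ell$, this proves \eqref{Decay}.

We have $|\tau|\le|\curl(n-h)|$. The square of the last term above has already been estimated with the splay: since $(\partial_sq)^2/q\le C\,r^{-4}$, it contributes at most $C\,(1+\varepsilon L)$. With \eqref{Log} we obtain
\begin{equation}\label{TwistBound}
\int_{\R^3}\tau^2\,dx\le C\,\frac{N^2L}\varepsilon\,.
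\end{equation}

\subsection{The proofs of Theorems~\ref{Thm:Breaking} and~\ref{Thm:Main}}

Let $k\ge1$. By \eqref{SplayBound}, \eqref{BendBound} and \eqref{TwistBound},
\[
\cE[n]\le2\pi\,\delta\,Q+C\,\delta^2+C\,\Big(\varepsilon\,L+k\,\varepsilon\,\ell+\frac k{N^2}+\kappa\,\frac{N^2L}\varepsilon\Big)\,.
\]
By Lemma~\ref{Lem:Gain}, we can fix a small numerical $\delta$ such that $2\pi\,\delta\,Q+C\,\delta^2=:-\,c_0<0$. For a small $\eta>0$, we choose
\[
\ell=\frac1k\,,\qquad\varepsilon=\frac\eta L\,,\qquad N=\big\lceil\sqrt{k/\eta}\,\big\rceil\,.
\]
Then $L=\log(1+k)\ge\log2$, and
\[
\cE[n]\le-\,c_0+4\,C\,\eta+\frac{4\,C}{\eta^2}\,\kappa\,k\,\log^2(1+k)\,.
\]
We fix $\eta\le c_0/(8\,C)$, small enough for the construction to apply. The right-hand side is negative as soon as $\kappa\,k\log^2(1+k)$ is below a numerical constant. This proves Theorem~\ref{Thm:Breaking}.\qed

\medskip
It remains to prove the lower bound in Theorem~\ref{Thm:Main}~(iii). With $c$ as in Theorem~\ref{Thm:Breaking}, set $k=c/(\kappa\log^2(2/\kappa))$. There is a numerical $\kappa_0>0$ such that $k\ge1$ and $1+k\le2/\kappa$ for all $\kappa<\kappa_0$. For these values of $\kappa$, Theorem~\ref{Thm:Breaking} gives $K(\kappa)\ge k$.

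For $\kappa\in[\kappa_0,1)$, Proposition~\ref{Prop:Helein} gives $K(\kappa)\ge8\,(1-\kappa)$. This is the required bound after decreasing $c$, because $\kappa\log^2(2/\kappa)$ is bounded from below on that interval.\qed

\begin{remark}
The powers in Theorem~\ref{Thm:Interpolation} are optimal. An inequality $\sJ\ge-\,C\,\sB^a\,\sT^{1-a}-C\,\sB$ with $a\in(1/2,1]$ would give $K(\kappa)=O(\kappa^{-(1-a)/a})$ as $\kappa\to0_+$, which contradicts Theorem~\ref{Thm:Main}.
\end{remark}

\begin{remark}
If $n\in\cX$ and $\cE[n]<0$, then the maps $n(R\,\cdot)$ also have negative energy, and they converge to $h$ in $H^1(B)$ as $R\to\infty$. So in the range of Theorem~\ref{Thm:Breaking} the hedgehog is not even a local minimizer in $H^1$, although its second variation is nonnegative when $k\ge8$.
\end{remark}

To conclude, the product $k_2k_3$ has the same origin in both halves of the paper. Splay can only be saved through the transversal part $D_\perp$ of the topological current, which is bilinear in the bend and in the transversal gradient. In the test function these two factors are of order $1/N$ and $N$, up to a logarithm. That logarithm comes only from \eqref{Log}, that is, from the edges of the sheets which form the walls.

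\end{document}
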